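# Continuous piecewise-linear regression on the line is NP-hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that fitting a continuous piecewise-linear function with $k$ free breakpoints to $n$ points is NP-hard for least squares, for least absolute deviations, and for every $\ell_p$ loss with rational $p\ge1$. The problem is also W[1]-hard in $k$. Both results hold for training a two-layer ReLU network with one-dimensional input. For weighted least squares and fixed $k$, we give an exact algorithm with running time $\tilde O(n^{\lfloor k/2\rfloor+1})$. For odd $k$, this exponent is optimal under the $k$-SUM conjecture.

## 1. Introduction

Let $\mathrm{PL}_k$ be the set of continuous piecewise-linear functions $\mathbb R\to\mathbb R$ with at most $k$ breakpoints. Given $n$ points $(x_t,y_t)$ with distinct abscissae and weights $w_t>0$, put

$$L(f)=\sum_{t=1}^n w_t\,|f(x_t)-y_t|^p .$$

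The problem $\mathrm{Fit}_p$ asks, for rational data, an integer $k$ and a rational $T$, whether some $f\in\mathrm{PL}_k$ has $L(f)\le T$. All weights are $1$ unless we say "weighted". The problem is known as segmented regression, joinpoint regression, and free-knot linear spline fitting.

### Previous results

Without continuity, dynamic programming solves the problem in polynomial time [4]. The continuous problem is also polynomial in the maximum norm [11]. For sums of errors, it goes back to Hudson [13] and to Bellman and Roth [5], and the following was known.

* The best worst-case bounds we know for exact algorithms come from enumerating about $n^k$ placements of the breakpoints [13, 2].
* Aronov, Asano, Katoh, Mehlhorn and Tokuyama [1] gave fully polynomial approximation schemes for $p=1,2$ and left the exact complexity open.
* For breakpoints restricted to a candidate set, exact dynamic programs are fast in practice but have no proved polynomial bound [8, 18].
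* In November 2026, Narula and Dey [15] solved a vector-valued version with one breakpoint. They repeat the remark of [8] that NP-hardness for multiple slope changes is unclear.
* Froese and Hertrich [9] proved that training two-layer ReLU networks is NP-hard in input dimension **two**. They left open the question of Arora et al. [2] of whether training is fixed-parameter tractable in the number of neurons in each fixed dimension (Question 2 in [9]).

### New results

Let $\mathcal C_k\subseteq\mathrm{PL}_k$ consist of the functions $\sum_{j=1}^k c_j(x-\tau_j)_+$ in which every $c_j$ is positive and every $\tau_j$ is a data abscissa.

**Theorem 1.** Fix a rational $p\ge1$. With unit weights, $\mathrm{Fit}_p$ is NP-hard, and it is W[1]-hard with parameter $k$. Under the Exponential Time Hypothesis (ETH), it has no algorithm with running time $F(k)\,|I|^{o(k)}$ for any function $F$, where $|I|$ is the input length. All three statements remain true if $\mathrm{PL}_k$ is replaced by any class between $\mathcal C_k$ and $\mathrm{PL}_k$.

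The intermediate classes include convex fits, fits with breakpoints at data points, and ReLU networks $\sum_{j\le k}a_j(w_jx+b_j)_+$. So training is NP-hard already in dimension one, and Question 2 of [9] has a negative answer unless FPT = W[1]. We also show that $\mathrm{Fit}_1$ and $\mathrm{Fit}_2$ are NP-complete, and that the version with a penalty per breakpoint is NP-hard.

**Theorem 2.** Weighted least-squares fitting over $\mathrm{PL}_k$ can be solved exactly with $2^{O(k)}n^{\lfloor k/2\rfloor+1}\log^2 n$ arithmetic operations, comparisons and square roots. Under the $k$-SUM conjecture, for fixed $k\ge3$ and $\epsilon>0$, neither weighted $\mathrm{Fit}_2$ nor unweighted $\mathrm{Fit}_1$ can be solved in time $O(n^{\lceil k/2\rceil-\epsilon})$.

### Method

Our construction resembles an idea of Durfee, Gao, Rao and Wild [7] for shape-constrained $\ell_\infty$ fitting. They view the states of a left-to-right dynamic program as a planar set, on which each step acts by a shear and a range of translations. Their translations form a segment, so the set remains a small convex polygon.

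We show that a free breakpoint can be forced to choose from a prescribed *finite* set of such maps. For $p=1$, translations alone then encode Subset Sum. For $p>1$ with unit weights, the points that force the choice also damp the state. We overcome this by locking three breakpoints together so that they apply a shear

$$(A,C)\longmapsto(A+a,\;C+2aA+a^2),\tag{1}$$

with $a$ chosen from a prescribed list. These shears preserve the parabola $C=A^2$, so the final cost is the square of the sum of the chosen numbers. For Theorem 2, we build planar state sets from both ends and join them in the middle.

## 2. The source problem

An instance of SUM consists of $m$ lists of integers $a_{g,1},\dots,a_{g,N}$, with $N\ge2$. It is *solvable* if one can choose one entry from each list so that the total is zero. We use four standard facts.

1. SUM is NP-hard already for $N=2$, by reduction from Subset Sum [10].
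2. SUM is W[1]-hard in $m$. Indeed, it is W[1]-hard to decide whether the closed neighbourhoods of some $m$ vertices partition a graph [6]. Write the neighbourhoods as numbers in base $m+1$, take $m$ copies of this list, and subtract the all-ones number from the entries of the first copy.
3. Under ETH, SUM has no $F(m)|I|^{o(m)}$ algorithm (cf. [16]). By sparsification [14] and the textbook reduction, Subset Sum with $s$ items of $O(s)$ bits needs time $2^{\Omega(s)}$. Split the items into $m$ groups and list the subset sums of each group.
4. The $k$-SUM conjecture states that, for fixed $m=k\ge3$ and entries of $O_k(\log N)$ bits, no word-RAM algorithm runs in time $O(N^{\lceil k/2\rceil-\epsilon})$.

## 3. Simulating jumps by moving a breakpoint

A tiny displacement of a very sharp corner acts like a jump between the adjacent lines. This section makes that precise.

A *jump instance* consists of $k$ and two kinds of weighted points. Repetitions are allowed.

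* An *ordinary point* $(x,y)$ has $x\in[0,k+1]\setminus\{1,\dots,k\}$. Each interval $(s,s+1)$, for $0\le s\le k$, must contain at least three distinct ordinary abscissae.
* A *junction point* $(j,\xi,y)$ has a junction $j\in\{1,\dots,k\}$ and an offset $\xi$.

A solution is a tuple $h=(h_0,\dots,h_k)$ of affine functions. Write

$$u_s=h_s(s),\qquad v_{s+1}=h_s(s+1),\qquad d_j=v_j-u_j .$$

The prediction $\hat y$ at an ordinary point with $x\in[s,s+1]$ is $h_s(x)$. At a junction point it is

$$\hat y=\max(v_j,\,u_j+\xi)=v_j+(\xi-d_j)_+ .$$

The loss is $J(h)=\sum_t w_t|\hat y_t-y_t|^p$. Call $h$ *clean* if $h_0\equiv0$ and each $d_j$ equals the offset of some point at junction $j$.

**Lemma 3.** Given a rational jump instance and rationals $T$ and $\eta>0$, one can construct in polynomial time a data set with the same number of points, the same weights and distinct abscissae, such that:

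(a) If $f\in\mathrm{PL}_k$ and $L(f)\le T$, then $f$ has exactly $k$ breakpoints, and some $h$ has $J(h)\le L(f)+\eta$.

(b) If $h$ is clean and $J(h)\le T$, then some $f\in\mathcal C_k$ has $L(f)\le J(h)+\eta$.

*Proof.* Let $R\ge2$ bound $n$, $k$ and the absolute values of all numerators and denominators in the input. In this proof, constants hidden by $O(\cdot)$ are at most $R^c$, where $c$ depends only on $p$. Let $K$ be a sufficiently large fixed power of $R$.

Put $b_s(x)=\sum_{j=1}^s(x-j)$ and $b=\max_{0\le s\le k} b_s$. Replace the $t$-th point by $(X_t,Y_t)$, where

$$\begin{aligned}
X_t&=x+t/K^2,&Y_t&=Kb_s(X_t)+y&&\text{for an ordinary point in }[s,s+1],\\
X_t&=j+\xi/K+t/K^2,&Y_t&=Kb_{j-1}(X_t)+y&&\text{for a junction point.}
\end{aligned}$$

The $X_t$ are distinct for large $K$.

Suppose $h$ has coefficients of size $O(1)$. Let $\ell_s=Kb_s+h_s$ and $f_h=\max_s\ell_s$. The difference

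$$\ell_j(x)-\ell_{j-1}(x)=K(x-j)+h_j(x)-h_{j-1}(x)$$

is increasing and vanishes at $j+O(1/K)$. Hence $f_h=\ell_s$ at the ordinary points of $[s,s+1]$, and $f_h=\max(\ell_{j-1},\ell_j)$ at the points of junction $j$. In both cases $f_h(X_t)-Y_t=\hat y_t-y_t+O(1/K)$. Therefore

$$L(f_h)=J(h)+O(1/K).\tag{2}$$

(a) In each interval $(s,s+1)$, fix three ordinary points with distinct original abscissae. Call their new abscissae the *anchors* of $s$. Call the open interval between the outer two anchors the *span* of $s$. Since $L(f)\le T$, we have $f=Kb+O(1)$ at every anchor.

A *piece* is a maximal closed interval on which $f$ is affine. For each $s$, choose a piece $I_s$ as follows.

* If some piece contains two consecutive anchors of $s$, choose it and call it *long*. Its slope is $Ks+O(1)$.
* Otherwise both gaps between the anchors contain a breakpoint. Choose a piece inside the span and call it *short*.

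Long pieces for different $s$ have different slopes, and a short piece meets no other span. So $I_0,\dots,I_k$ are distinct. They are therefore all the pieces of $f$, in left-to-right order.

Suppose $I_s$ is short. It is bounded, so $s<k$. Then $I_{s+1}$ contains the last anchor $X$ of $s$ and the first anchor $X'$ of $s+1$. Thus $I_{s+1}$ is not short, and its slope is $K(s+1)+O(1)$. But the values of $f$ at $X$ and $X'$ give the slope

$$K\Big(s+1-\frac{s+1-X}{X'-X}\Big)+O(1),$$

which is a contradiction for large $K$.

So every piece is long. On $I_s$ we have $f=Kb_s+h_s$, where $h_s$ has coefficients $O(1)$. The slopes increase, so $f=f_h$, and (2) applies.

(b) The ordinary points force $h$ to have coefficients $O(1)$. Let $\tau_j$ be the new abscissa of a point at junction $j$ with offset $d_j$. Then $(\ell_j-\ell_{j-1})(\tau_j)=O(1/K)$. Change the constant terms of $h_1,\dots,h_k$ in turn by $O(1/K)$ so that these differences vanish. This changes $J$ by $O(1/K)$. Since $\ell_0=0$, the resulting $f_h$ lies in $\mathcal C_k$. Now apply (2). ∎

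We say that a jump instance *encodes* a SUM instance with *base* $T_0$ and *gap* $G>0$ if both of the following hold.

* If the SUM instance is solvable, some clean $h$ has $J(h)\le T_0+G/4$.
* If it is not solvable, every $h$ has $J(h)\ge T_0+3G/4$.

Given such an encoding, apply Lemma 3 with $T=T_0+G/2$ and $\eta=G/8$. In the solvable case, some $f\in\mathcal C_k$ has $L(f)\le T$. In the unsolvable case, no $f\in\mathrm{PL}_k$ does. It remains to construct encodings.

## 4. Selectors, absolute loss, and weighted squared loss

Let $\mathcal D$ be a finite set of *options*, which are real numbers at mutual distance at least $2$. A *selector* for $\mathcal D$ has four junction points for each $D\in\mathcal D$. Each point carries a sign $\varepsilon$:

* two points have offset $D$ and sign $+1$;
* two points have offsets $D-1$ and $D+1$ and sign $-1$.

We place a selector with option set $\mathcal D_j$ at each junction $j$. The signs sum to zero, and $2r_+-(r+1)_+-(r-1)_+=-(1-|r|)_+$ for all real $r$. Hence

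$$\sum_{t\text{ at junction }j}\varepsilon_t\hat y_t=\rho_j-1,\qquad\text{where }\rho_j=\min\{1,\operatorname{dist}(d_j,\mathcal D_j)\}.\tag{3}$$

**Proposition 4.** For $p\in\{1,2\}$, every SUM instance has an encoding with $k=m$ and $O(mN)$ points. All its numerators and denominators are polynomially bounded in $m$, $N$ and $\max|a_{g,i}|$. For $p=1$, all weights are $1$.

*Proof.* Take $\mathcal D_j=\{2(-1)^ja_{j,i}:1\le i\le N\}$. Give each selector point the label $y=-\varepsilon M$ and the weight $M^{1-p}$. Place ordinary points with label $0$ and weight $1$ at $0$, at $k+1$, and at $s+\frac12$ and $s+\frac12\pm\delta$ for each $s$. The large integer $M$ and the small $\delta>0$ are chosen below.

A selector point contributes

$$M^{1-p}|M+\varepsilon\hat y|^p\ge M+p\,\varepsilon\hat y .$$

For $p=1$, equality holds when $|\hat y|\le M$. For $p=2$, the excess is $\hat y^2/M$. Let $n'$ be the number of selector points, and put $T_0=n'M-pk$ and $G=(4k+4)^{-2}$. By (3),

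$$J(h)-T_0\ge p\sum_j\rho_j+|u_0|^p+|v_{k+1}|^p+\sum_s\Big|\frac{u_s+v_{s+1}}2\Big|^p.\tag{4}$$

We also have the identity

$$\sum_{j=1}^k(-1)^jd_j=u_0+(-1)^kv_{k+1}-\sum_{s=0}^k(-1)^s(u_s+v_{s+1}).\tag{5}$$

Suppose $J(h)<T_0+G$. By (4), each of $\rho_j$, $|u_0|$, $|v_{k+1}|$ and $|u_s+v_{s+1}|/2$ is less than $\sqrt G$. By (5), the options $D_j$ nearest to $d_j$ satisfy

$$\Big|\sum_j(-1)^jD_j\Big|\le(3k+4)\sqrt G<1 .$$

The sum is an integer, so it is zero and the SUM instance is solvable.

Conversely, suppose options $D_j$ satisfy $\sum_j(-1)^jD_j=0$. Set $u_0=v_1=0$, and then $u_j=v_j-D_j$ and $v_{j+1}=-u_j$ for $j=1,\dots,k$. This $h$ is clean, and (5) gives $v_{k+1}=0$. So the right side of (4) is zero.

The remaining loss comes from the points $s+\frac12\pm\delta$ and from the excess terms. The coefficients of $h$ are polynomially bounded, so polynomially large $M$ and $1/\delta$ make this loss at most $G/4$. ∎

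## 5. Unit weights and $p>1$

**Proposition 5.** For each fixed rational $p>1$, every SUM instance has an encoding with unit weights and $k=3m$, computable in polynomial time.

Put $\omega=4N$ and $\gamma=\omega+2$. Every point has a sign $\varepsilon_t$, a *shift* $z_t$, and the label $y_t=z_t-\varepsilon_tM$. The points are:

* for each $s$, four ordinary points at $s+\frac12+(-2,-1,1,2)\delta$, with signs $(+,-,-,+)$ and shift $0$;
* at each of $x=0$ and $x=k+1$, a group of $\omega$ ordinary points with shift $0$, half of each sign;
* at each junction, a selector with $N$ options, and hence $\omega$ points.

Write $r_t=\hat y_t-z_t$ and $S(h)=\sum_tr_t^2$. In each group of ordinary points, the signed predictions cancel. So (3) gives

$$\sum_t\varepsilon_tr_t=C_0+\sum_j\rho_j,\qquad C_0=-k-\sum_t\varepsilon_tz_t.\tag{6}$$

For large $M$, minimizing $J$ will amount to minimizing $S$ subject to all $\rho_j=0$. We first analyse that constrained problem. The options and shifts will not depend on $\delta$ or $M$.

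### 5.1 Programming a selector

Put $\theta_i=1-i/N$ for $1\le i<N$.

**Lemma 6.** Let rationals $\alpha_1,\beta_1$, *spacings* $\Delta_1,\dots,\Delta_{N-1}\ge2$ and *costs* $c_1,\dots,c_N$ be given. Define

$$\alpha_{i+1}=\alpha_i+\theta_i\Delta_i,\qquad\beta_{i+1}=\beta_i-(1-\theta_i)\Delta_i,\qquad D_i=\alpha_i-\beta_i .$$

For the selector with options $D_1,\dots,D_N$, one can compute in polynomial time shifts and a constant $C$ with the following property. For every $i$ and $\mu$, if $v=\mu+\alpha_i$ and $u=\mu+\beta_i$, then the selector contributes $\omega\mu^2+c_i+C$ to $S$.

*Proof.* Note that $D_{i+1}-D_i=\Delta_i$. The mean of $(\xi_t-D_i)_+$ over the selector is

$$\nu_i=\frac1\omega\Big(1+4\sum_{l>i}(D_l-D_i)\Big).$$

Thus $\nu_i-\nu_{i+1}=\theta_i\Delta_i$, and $\alpha_i+\nu_i$ does not depend on $i$.

Give one point with offset $D_l$ the shift $\zeta_l$, for each $l$, and give all other points shift $0$. Require $\sum_l\zeta_l=\omega(\alpha_1+\nu_1)$. Then the numbers $r_t=\mu+\alpha_i+(\xi_t-D_i)_+-z_t$ have mean $\mu$. Expanding the squares gives

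$$\sum_tr_t^2=\omega\mu^2+V_i-2\sum_{l>i}\zeta_l(D_l-D_i)+\sum_l\zeta_l^2,$$

where $V_i=\sum_t(\xi_t-D_i)_+^2-\omega\alpha_i^2$. The triangular system

$$2\sum_{l>i}\zeta_l(D_l-D_i)=(V_i-c_i)-(V_N-c_N)\qquad(1\le i<N)$$

determines $\zeta_N,\dots,\zeta_2$. The condition on the sum then determines $\zeta_1$. Take $C=V_N-c_N+\sum_l\zeta_l^2$. ∎

### 5.2 Eliminating the continuous variables

Program each junction $j$ by Lemma 6, and mark its parameters with a superscript $j$. Let $C_1$ be the sum of the constants $C$. Let $e_0,\dots,e_k$ be the standard basis of $\mathbb R^{k+1}$. For a *choice* of options $\iota=(i_1,\dots,i_k)$, put

$$q^j(i)=\alpha^j_ie_{j-1}+\beta^j_ie_j,\qquad q=\sum_{j=1}^kq^j(i_j).$$

The solutions $h$ with $d_j=D^j_{i_j}$ for all $j$ are parametrized by $\mu\in\mathbb R^{k+2}$:

$$u_0=\mu_0,\qquad v_j=\mu_j+\alpha^j_{i_j},\qquad u_j=\mu_j+\beta^j_{i_j},\qquad v_{k+1}=\mu_{k+1}.$$

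The four points near $s+\frac12$ contribute $(u_s+v_{s+1})^2+10\delta^2(v_{s+1}-u_s)^2$ to $S$. Let $S_0\le S$ be obtained by dropping the $\delta^2$ terms. With $(B\mu)_s=\mu_s+\mu_{s+1}$, we get

$$S_0=\omega\|\mu\|^2+\|B\mu+q\|^2+\sum_jc^j_{i_j}+C_1 .$$

The matrix $H=\omega I+BB^{\mathsf T}$ is positive definite and tridiagonal, with diagonal entries $\gamma$ and off-diagonal entries $1$. The gradient of $S_0$ vanishes when

$$\mu=-B^{\mathsf T}H^{-1}q,\qquad\text{and then}\qquad B\mu+q=\omega H^{-1}q.\tag{7}$$

So the minimum of $S_0$ for this choice is $C_1+E(\iota)$, where

$$E(\iota)=\omega\,q^{\mathsf T}H^{-1}q+\sum_jc^j_{i_j}.$$

Define $U_0=1$, $U_1=\gamma$ and $U_{s+1}=\gamma U_s-U_{s-1}$. This sequence is positive and strictly increasing. Put

$$\varphi_s=(-1)^sU_s,\qquad\psi_s=(-1)^sU_{k-s},\qquad\Gamma=\omega/U_{k+1}.$$

The cofactor formula gives

$$\omega\,(H^{-1})_{ss'}=\Gamma\varphi_s\psi_{s'}\qquad(s\le s').\tag{8}$$

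Call $\operatorname{sig}(q)=(\varphi^{\mathsf T}q,\psi^{\mathsf T}q)$ the *signal* of $q$. The recurrence for $U_s$ shows that

$$\operatorname{sig}(He_s)=(0,0)\qquad(1\le s\le k-1).\tag{9}$$

By (8), different junctions interact only through their signals. Interactions of this product form are the half-products of Badics and Boros [3]. A single junction cannot produce arbitrary signals, so we combine junctions in threes.

### 5.3 Locking three junctions

**Lemma 7.** The selectors can be programmed in polynomial time so that

$$\min_\iota E(\iota)=\Gamma\min_{i_1,\dots,i_m}(a_{1,i_1}+\dots+a_{m,i_m})^2 .$$

If this minimum is zero, it is attained by a choice with $\operatorname{sig}(q)=(0,0)$.

*Proof.* Gadget $g$ consists of the junctions $j-1,j,j+1$, where $j=3g-1$. It is *locked* at $i$ if all three junctions choose their $i$-th option. It then contributes

$$Z_g(i)=q^{j-1}(i)+q^j(i)+q^{j+1}(i)$$

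to $q$. This vector is supported on the coordinates $3g-3,\dots,3g$.

Let $\Lambda$ be a large integer. In this proof, constants hidden by $O(\cdot)$ are independent of $\Lambda$ and at most $2^{\operatorname{poly}(|I|)}$.

*Step 1: options.* Give the three junctions the spacings

$$\Lambda,\qquad\gamma\Lambda+\chi_i,\qquad\Lambda+\chi_i',$$

where $\chi_i$ and $\chi'_i$ are chosen below. The two outer junctions have $\alpha_1=\beta_1=0$. Put $P_i=\sum_{l<i}\theta_l$ and $Q_i=\sum_{l<i}(1-\theta_l)$. The part of $Z_g(i)$ proportional to $\Lambda$ is

$$\Lambda H(P_ie_{j-1}-Q_ie_j).\tag{10}$$

By (9), it has signal zero. We choose the remaining parameters so that

$$\operatorname{sig}(Z_g(i))=(a_{g,i},a_{g,i})\qquad\text{for all }i.\tag{11}$$

The signals of $e_{j-1}$ and $e_j$ are linearly independent, because $U_s/U_{k-s}$ is strictly increasing in $s$. So we can choose $\alpha^j_1,\beta^j_1$ to satisfy (11) for $i=1$.

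When the option moves from $i$ to $i+1$, one unit of spacing at junction $j$ adds the signal

$$(-1)^{j-1}\big(\theta_iU_{j-1}+(1-\theta_i)U_j,\;\;\theta_iU_{k-j+1}+(1-\theta_i)U_{k-j}\big).$$

Replacing $j$ by $j+1$ strictly increases the absolute value of the first coordinate and strictly decreases that of the second. So these two vectors are linearly independent. A $2\times2$ linear system therefore determines $\chi_i,\chi'_i$ for which the signal increases by $(a_{g,i+1}-a_{g,i})(1,1)$. This proves (11).

These parameters have polynomial bit length and do not depend on $\Lambda$. All spacings are at least $2$ once $\Lambda$ is large.

*Step 2: costs.* Define

$$\Psi_i=\sum_{l<i}\frac{P_l+P_{l+1}}2\,(Q_{l+1}-Q_l),$$

and define $\Psi'_i$ in the same way with $P$ and $Q$ exchanged. For $i'\ne i$,

$$\Psi_{i'}-\Psi_i-P_i(Q_{i'}-Q_i)\ge\frac1{2N^2}.\tag{12}$$

Indeed, the left side is the sum of the terms $\big|\frac{P_l+P_{l+1}}2-P_i\big|\,(Q_{l+1}-Q_l)$ over $\min(i,i')\le l<\max(i,i')$, and all increments of $P$ and $Q$ are at least $1/N$. The same inequality holds for $\Psi'$ with $P$ and $Q$ exchanged. Set

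$$c^{j-1}_i=2\omega\Lambda^2\Psi_i,\qquad c^{j+1}_i=2\omega\Lambda^2\Psi'_i,$$

$$c^j_i=\Gamma a_{g,i}^2-\omega Z_g(i)^{\mathsf T}H^{-1}Z_g(i)-c^{j-1}_i-c^{j+1}_i .$$

*Step 3: locked choices.* Suppose every gadget is locked, and let $a_g$ be the entry chosen by gadget $g$. The terms of $E$ that involve only gadget $g$ sum to $\Gamma a_g^2$. For $g<g'$, equations (8) and (11) give $\omega Z_g^{\mathsf T}H^{-1}Z_{g'}=\Gamma a_ga_{g'}$.

Describe a prefix of the gadgets by the state $(A,C)$, where $A$ is the sum of its entries and $\Gamma C$ is the sum of its terms in $E$. Adding the next gadget applies exactly the shear (1). Starting from $(0,0)$, we obtain

$$E=\Gamma\Big(\sum_ga_g\Big)^2,\qquad\operatorname{sig}(q)=\Big(\sum_ga_g,\sum_ga_g\Big).$$

*Step 4: other choices are worse.* Let $\iota$ be a choice in which some gadget is not locked. Write $(i',i,i'')$ for the options of gadget $g$, suppressing their dependence on $g$. Let $\iota^\circ$ be the locked choice with the same middle options, let $q^\circ$ be its vector, and put $\tilde q=q-q^\circ$. By (10),

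$$H^{-1}q^\circ=\Lambda\sum_g(P_ie_{j-1}-Q_ie_j)+O(1).$$

Moreover $\tilde q=O(\Lambda)$, and in each gadget

$$\tilde q_{j-1}=-\Lambda(Q_{i'}-Q_i),\qquad\tilde q_j=\Lambda(P_{i''}-P_i)+O(1).$$

Expand $E(\iota)-E(\iota^\circ)$. The middle costs cancel, and $\tilde q^{\mathsf T}H^{-1}\tilde q\ge0$. Hence

$$\begin{aligned}
E(\iota)-E(\iota^\circ)\ge2\omega\Lambda^2\sum_g\Big[&\Psi_{i'}-\Psi_i-P_i(Q_{i'}-Q_i)\\
&+\Psi'_{i''}-\Psi'_i-Q_i(P_{i''}-P_i)\Big]-O(\Lambda).
\end{aligned}$$

By (12), this is at least $\omega\Lambda^2/N^2-O(\Lambda)$. It is positive for a suitable $\Lambda$ of polynomial bit length. So every minimizer is locked, and Step 3 completes the proof. ∎

### 5.4 Proof of Proposition 5

Take $M$ to be a large perfect power, so that $M^p$ is an integer. Put

$$\lambda=\frac{p(p-1)}2M^{p-2},\qquad\Phi(r)=\frac{|M+r|^p-M^p-pM^{p-1}r}{\lambda}.$$

The function $\Phi$ is convex and nonnegative, with $\Phi(0)=0$. By Taylor's theorem, there is a constant $c_p$ such that

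$$|\Phi(r)-r^2|\le c_p|r|^3/M\qquad\text{for }|r|\le M/2.\tag{13}$$

Set $T_0=nM^p+pM^{p-1}C_0+\lambda C_1$ and $G=\lambda\Gamma$. Since $|\hat y_t-y_t|=|M+\varepsilon_tr_t|$, equation (6) gives

$$\frac{J(h)-T_0}{\lambda}=\frac{2M}{p-1}\sum_j\rho_j+\sum_t\Phi(\varepsilon_tr_t)-C_1.\tag{14}$$

*Solvable case.* By Lemma 7, some choice has $E=0$ and signal zero. Let $h$ be its minimizer (7). Then all $\rho_j=0$ and $S_0(h)=C_1$. By (8), $(H^{-1}q)_0=0$. So (7) gives $u_0=0$ and $u_0+v_1=0$, and $h$ is clean.

The minimizers (7) of all choices share a computable bound of the form $2^{\operatorname{poly}(|I|)}$. Using this bound, choose $\delta<1/4$ so that $S(h)-S_0(h)\le\Gamma/8$. Then choose $M$ so large that the errors in (13) total at most $\Gamma/8$. Now (14) gives $J(h)\le T_0+G/4$.

*Unsolvable case.* Suppose $J(h)<T_0+3G/4$, and put $W=|C_1|+\Gamma$. By (14), for all $j$ and $t$,

$$\rho_j\le\frac{(p-1)W}{2M},\qquad\Phi(\varepsilon_tr_t)\le W .$$

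For large $M$ we have $\rho_j<1$, and (13) gives $\Phi(\pm(W+1))>W$. Convexity then yields $|r_t|\le W+1$.

Move each $u_j$, for $1\le j\le k$, by $\pm\rho_j$ so that $d_j$ becomes an option. Call the result $h'$. Every prediction changes by at most $\max_j\rho_j$. By (13) and (14),

$$S(h')\le C_1+\tfrac34\Gamma+O_p\big(n(W+1)^3/M\big)<C_1+\Gamma$$

for large $M$. But Lemma 7 gives $S(h')\ge S_0(h')\ge C_1+\Gamma$, a contradiction.

All requirements on $\delta$ and $M$ are met by numbers of polynomial bit length. ∎

## 6. The lower bounds

Propositions 4 and 5, followed by Lemma 3, give polynomial-time reductions from SUM with $k\le3m$. They are valid for every class between $\mathcal C_k$ and $\mathrm{PL}_k$. Facts 1–3 of Section 2 now prove **Theorem 1**.

For fixed $k$, Proposition 4 and Lemma 3 turn a $k$-SUM instance into a fitting instance with $k$ breakpoints, $O(N)$ points and numbers of $O(\log N)$ bits. This takes near-linear time, which proves the **lower bound in Theorem 2**.

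**Corollary 8.** For every rational $p\ge1$, it is NP-hard to minimize $L(f)+\pi\cdot(\text{number of breakpoints of }f)$, where the penalty $\pi$ is part of the input.

*Proof.* Let $T$ be the threshold of the reduction, and put $\pi=|T|+1$. Apply Lemma 3 with $T+k\pi$ in place of $T$. A function with penalized cost at most $T+k\pi$ has at most $k$ breakpoints. By Lemma 3(a), it has exactly $k$, so its loss is at most $T$. Conversely, every $f\in\mathrm{PL}_k$ with $L(f)\le T$ has penalized cost at most $T+k\pi$. ∎

## 7. The algorithm

Sort the data so that $x_1<\dots<x_n$. For $F\in\mathbb R^n$ and $2\le i\le n-1$, let $\kappa_i$ be the change of slope at $x_i$ of the polyline through the points $(x_t,F_t)$.

A *block* is either a singleton $\{i\}$ or a pair $\{i,i+1\}$ with a sign $\sigma$, contained in $\{2,\dots,n-1\}$. A *pattern* is a set of disjoint blocks. The vector $F$ *obeys* a pattern if $\kappa_i=0$ outside its blocks and $\sigma\kappa_i,\sigma\kappa_{i+1}\ge0$ on each signed pair. The next lemma is a form of Hudson's distinction [13] between breakpoints at data points and breakpoints between them.

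**Lemma 9.** A vector $F$ is the value vector of some $f\in\mathrm{PL}_k$ if and only if it obeys a pattern with at most $k$ blocks. The pattern can be chosen so that $\kappa_i\ne0$ throughout its blocks.

*Proof.* If $\tau=ax_i+(1-a)x_{i+1}$ with $0\le a\le1$, then $(x-\tau)_+$ agrees on the data with $a(x-x_i)_++(1-a)(x-x_{i+1})_+$. So one breakpoint suffices for each block.

Conversely, each breakpoint of $f$ contributes to $\kappa$ a vector of one sign, supported on at most two adjacent indices. Assign each $i$ with $\kappa_i\ne0$ to a breakpoint whose contribution at $i$ has the sign of $\kappa_i$. The indices assigned to one breakpoint, if there are any, form a block. ∎

For $p=1,2$, one can guess the pattern and solve a linear or convex quadratic program. So $\mathrm{Fit}_1$ and $\mathrm{Fit}_2$ lie in NP, and they are NP-complete.

*Proof of the upper bound in Theorem 2.* The feasible value vectors form a finite union of closed cones, so an optimum $F^*$ exists. Take its pattern from Lemma 9, with all sign conditions strict. Then $F^*$ is a local minimizer on the linear space defined by the equations $\kappa_i=0$ of that pattern. By strict convexity, it is the unique minimizer on that space.

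If the pattern is empty, $F^*$ is the regression line. Otherwise some *middle block* has at most $\lfloor k/2\rfloor$ blocks on each side. We meet in the middle, as in [12]. Try each of the at most $3n$ middle blocks, and list the at most $\Pi=(3n+1)^{\lfloor k/2\rfloor}$ patterns on each side.

Least squares on the linear space of one side pattern is a tridiagonal system of size $O(k)$. Given prefix sums of $w,wx,wx^2,wy,wxy,wy^2$, it can be set up and solved with $O(k)$ operations.

*Case 1: the middle block is $\{i\}$.* The two sides share only the value $v=F_i$. Count the loss of point $i$ on the left side. For each side pattern, the least-squares solution with prescribed $v$ is affine in $v$, and its loss is quadratic in $v$. Its sign conditions restrict $v$ to a closed interval, possibly empty. So each pattern gives a parabolic arc in the plane of states (value, loss).

Compute the lower envelope of the arcs on each side, and minimize the sum of the two envelopes by a simultaneous scan. Two distinct parabolas meet at most twice. Hence each envelope has $O(\Pi\log(2\Pi))$ pieces and can be computed with $O(\Pi\log^2(2\Pi))$ operations [17].

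*Case 2: the middle block is $\{i,i+1\}$ with sign $\sigma$.* Solve each left pattern on the points $1,\dots,i$ and each right pattern on the points $i+1,\dots,n$. Discard solutions that violate their own sign conditions.

Let $\ell$ be the last line of a left solution and $\ell'$ the first line of a right solution. The sign conditions of the middle block are exactly

$$\sigma\ell(x_i)\ge\sigma\ell'(x_i),\qquad\sigma\ell(x_{i+1})\le\sigma\ell'(x_{i+1}).$$

This is a dominance relation between two planar point sets. Sweep one coordinate and keep prefix minima of the loss in the other. This finds the cheapest compatible pair with $O(\Pi\log(2\Pi))$ operations.

By Lemma 9, every candidate uses at most $2\lfloor k/2\rfloor+1$ breakpoints. For even $k$, we therefore list only left patterns with at most $k/2-1$ blocks, so that every candidate is feasible. This loses nothing: among $k'\le k$ blocks, the $\lceil k'/2\rceil$-th has at most $\lceil k/2\rceil-1$ blocks on its left and at most $\lfloor k/2\rfloor$ on its right.

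Finally, $F^*$ is among the candidates, because it is the unique minimizer on its linear space. Summing over the middle blocks gives $2^{O(k)}n^{\lfloor k/2\rfloor+1}\log^2n$ operations. ∎

For fixed $k$ and integer inputs of $O(\log n)$ bits, every number computed is a rational or a quadratic irrational of $O(\log n)$ bits. The instances from Proposition 4 can be scaled to this form. So the upper and lower bounds of Theorem 2 hold in the same model, up to logarithmic factors.

## 8. What remains open

Our hard instances have unevenly spaced abscissae. The special case $x_t=t$, which is the time-series setting of [8], is not settled here. The NP-hardness proof also uses numbers with polynomially many bits and an exponentially small relative gap. For $p=1,2$, the approximation schemes of [1] rule out an inverse-polynomial gap unless P = NP. The exact exponent of $n$ remains open for even $k$ and for unit-weight least squares.
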